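\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RB}{R^{\mathrm{Boc}}_\omega}

\begin{document}

\title[Bockstein regulators in pencils]{On the non-vanishing of Bockstein regulators\\ in pencils of elliptic curves}
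\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Kurihara and Sano express the leading term of Kato's zeta element in terms of a `Bockstein regulator'. They have to assume that this regulator is non-zero in order to pass from the Iwasawa Main Conjecture to the Birch and Swinnerton-Dyer Formula. We prove a finiteness theorem for the failure of this assumption in a pencil of elliptic curves over $\QQ$ with any number of independent sections. In every pencil of twists of a fixed curve, the regulator of the sections at an odd prime $p$ vanishes on at most $Cp$ rational fibres, where $C$ does not depend on $p$ and the reduction at $p$ is arbitrary. In a general pencil there are only finitely many such fibres once the $j$-invariant is bounded at an explicit finite set of primes. We deduce results on supersingular $p$-adic heights and, under the Main Conjecture, on the exact order of vanishing of Kato's zeta element.
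\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $E$ be an elliptic curve over $\QQ$ of rank $r>0$, and let $p$ be an odd prime for which $\sha(E/\QQ)[p^\infty]$ is finite. Over the cyclotomic $\ZZ_p$-extension, Kato's zeta element vanishes to order at least $r-1$ at the trivial character.

In \cite{BKS}, Burns, Kurihara and Sano study its $(r-1)$-st derivative $\kappa_\infty$. They define a Bockstein regulator $\RB$ for every reduction type, and their Generalized Perrin-Riou Conjecture says that $\kappa_\infty$ is the product of $\RB$ and the normalized leading term of $L(E,s)$ at $s=1$.

If $\RB$ were zero, this conjecture would carry no information about $L(E,s)$. The condition $\RB\neq0$ is therefore a hypothesis of the theorem \cite[Th.~7.6]{BKS} which links Iwasawa theory to the Birch and Swinnerton-Dyer Formula. At a supersingular prime the same condition gives the non-degeneracy of the $p$-adic heights that occur in the conjecture of Bernardi and Perrin-Riou \cite{BPR}.

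The condition always holds if $r=1$. For $r>1$ it is an open problem in transcendence theory. Our aim is to show that in a one-parameter family its failure can be controlled without any transcendence result for numbers.

\subsection{Results for pencils}

\subsubsection{}
We write $\log_E$ for the formal logarithm on $E(\QQ_p)$ and $\langle-,-\rangle$ for Bernardi's $p$-adic height pairing on $E(\QQ)$. This pairing exists for every reduction type and is recalled in \S\ref{sec local}.

\begin{definition}\label{def deg}
Points $P_1,\dots,P_r$ of $E(\QQ)$ are \emph{degenerate at $p$} if there is a non-zero vector $v\in\QQ_p^r$ such that
\[
\sum_i v_i\log_E(P_i)=0\quad\text{and}\quad\sum_i v_i\langle P_i,P_j\rangle=0\ \text{ for all }j.
\]
\end{definition}

Linearly dependent points are degenerate. If the points form a basis of $\QQ\otimes E(\QQ)$ and $\sha(E/\QQ)[p^\infty]$ is finite, then they are degenerate at $p$ if and only if $\RB=0$ (Proposition \ref{prop compare}).

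\subsubsection{}
Now let $\cE$ be an elliptic curve over $\QQ(t)$ that is \emph{non-constant}. By this we mean that it is not isomorphic over $\CC(t)$ to a curve defined over $\CC$; its $j$-invariant is allowed to be constant. Let $P_1,\dots,P_r$ be linearly independent points of $\cE(\QQ(t))$, and let $M$ be the group that they generate. We write $E_t$ for the fibre at $t$ of the minimal Weierstrass model of $\cE$ over $\PP^1$.

Let $S$ be the set of primes $\ell$ with the following property: for some $t\in\PP^1(\QQ_\ell)$ the smooth locus of $E_t$ is isomorphic to $\GG_m$ over $\QQ_\ell$, and some element of $M$ specializes to a point of $\GG_m(\QQ_\ell)$ that is not a unit. There are only finitely many multiplicative fibres, and on each of them the specializations form a finitely generated group of algebraic numbers. Hence $S$ is finite.

For an integer $B\geq0$, let $\cD_p(B)$ be the set of $t\in\QQ$ such that
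\begin{itemize}
\item $E_t$ is an elliptic curve;
\item $\ord_\ell(j(E_t))\geq-B$ for every $\ell\in S$;
\item $P_1(t),\dots,P_r(t)$ are degenerate at $p$.
\end{itemize}

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $B\geq0$.
\begin{itemize}
\item[(i)] The set $\cD_p(B)$ is finite.
\item[(ii)] If $p\notin S$, then $\#\cD_p(B)\leq C\,p\,(B+1)^c$, where $C$ and $c$ depend only on $\cE$ and $P_1,\dots,P_r$.
\end{itemize}
\end{theorem}

When $S$ is empty, no condition is imposed on the fibres. This gives the following result.

\begin{corollary}\label{cor twist}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the $j$-invariant of $\cE$ is constant;
\item[(b)] $\cE$ is the curve $y^2=x^3-x+t^2$, with $P_1=(0,t)$ and $P_2=(-1,t)$.
\end{itemize}
Then there is a constant $C$ such that, for every odd prime $p$, the points $P_1(t),\dots,P_r(t)$ are degenerate at $p$ for at most $Cp$ rational numbers $t$.
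\end{corollary}

By a theorem of Mestre \cite{Mestre}, case (a) occurs with $r\geq2$ for every rational value of the $j$-invariant.

For a general pencil we have the following bounds. They should be compared with the number of rational numbers of height at most $X$, which has order of magnitude $X^2$.

\begin{corollary}\label{cor count}
There are constants $C$ and $c$ such that the following claims hold for all $X\geq3$.
\begin{itemize}
\item[(i)] For each odd prime $p\notin S$, the points $P_i(t)$ are degenerate at $p$ for at most $Cp(\log X)^c$ rational numbers $t$ of height at most $X$.
\item[(ii)] Let $0<\delta<1$. With at most $CX^{2\delta}(\log X)^c$ exceptions, if $t$ has height at most $X$ then the points $P_i(t)$ are non-degenerate at every odd prime $p\leq X^\delta$ outside $S$.
\end{itemize}
\end{corollary}

\subsection{Iwasawa-theoretic consequences}

By the Main Conjecture and the Generalized Perrin-Riou Conjecture we mean \cite[Conj.~7.1]{BKS} and \cite[Conj.~4.9]{BKS} respectively.

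\begin{corollary}\label{cor iw}
Let $E=E_t$ be a smooth rational fibre with $\ord_\ell(j(E))\geq-B$ for all $\ell\in S$, and suppose that $t$ lies outside the finite set $\cD_p(B)$. Assume that the $p^\infty$-Selmer group of $E$ has corank $r$ and that the freeness condition \cite[Hyp.~2.2(i)]{BKS} holds (for example, that $E[p]$ is irreducible).
\begin{itemize}
\item[(i)] The Bockstein regulator $\RB$ of $E$ is non-zero.
\item[(ii)] If $E$ has good supersingular reduction at $p$, then the $p$-adic height pairings attached to the two roots of $X^2-a_pX+p$ are non-degenerate.
\item[(iii)] If the Main Conjecture holds for $E$, then $\kappa_\infty\neq0$. In the case of (ii), both $p$-adic $L$-functions of $E$ then vanish to order exactly $r$.
\item[(iv)] The Main Conjecture and the Generalized Perrin-Riou Conjecture together imply the $p$-part of the Birch and Swinnerton-Dyer Formula for $E$.
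\end{itemize}
\end{corollary}

For recent results on the Main Conjecture at non-ordinary primes, see \cite{CLW}.

\begin{remark}
These results fall short of what one would like to know. We do not prove the Generalized Perrin-Riou Conjecture in rank greater than one, nor that $\RB$ is non-zero for every curve. Theorem \ref{main} is unconditional, but it concerns only the subgroup generated by the sections. This is why Corollary \ref{cor iw} has a hypothesis on the Selmer corank.
\end{remark}

\subsection{Earlier work and the method}

\subsubsection{}
General non-vanishing theorems for cyclotomic $p$-adic heights concern the height of a single point. Bertrand \cite{Bertrand} treats curves with complex multiplication. Other results compare the heights attached to the two roots of the Hecke polynomial; see \cite{Kobayashi}, \cite{BPS} and \cite{AKS}. In rank two the non-vanishing of the $p$-adic regulator is open even with complex multiplication; see Banwait \cite[\S15]{Banwait}, and Calonge Fabregat \cite{Calonge} for extensive computations.

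The work closest to ours is that of Wuthrich. In \cite{W1} he studied the variation of the ordinary $p$-adic height in a pencil, following Tate's study \cite{Tate} of the real height, and used congruences to check non-degeneracy in families. The calculations in \S\ref{sec var} are of the same kind. The height pairing on the kernel of the logarithm was studied by Perrin-Riou \cite{PR} and Wuthrich \cite{W2}, and Proposition \ref{prop compare} is a variant of known comparison results.

\subsubsection{}
The obstacle to a finiteness theorem is that the height is not a $p$-adic analytic function of $t$. If $t=u_0/u_1$ is in lowest terms, then, apart from terms at finitely many primes, the matrix of heights has the form
\[
A(t)-\log_p(u_1)\cdot G.
\]
Here $A$ is locally analytic and $G$ is the matrix of geometric heights of the sections. The number $\log_p(u_1)$ is not determined by the position of $t$ in any $p$-adic disc.

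Our observation is that degeneracy is a condition of codimension two, so that this number can be eliminated. Indeed, a vector $v$ as in Definition \ref{def deg} is an eigenvector of $G^{-1}A(t)$ on which the logarithm vanishes. Such an eigenvector is detected by a determinant that does not involve the eigenvalue. This is the observability criterion of control theory, due to Kalman and Hautus (see \cite{Hautus}).

We show that this determinant vanishes identically on no disc by proving an algebraic independence statement for functions, of the type studied by Manin \cite{Manin} and Andr\'e \cite{Andre}. We then count its zeros by means of a differential equation that does not depend on $p$, in the spirit of the effective Chabauty method \cite{Coleman}, \cite{BD}.

\subsection{General notation}

The prime $p$ is always odd, and $\log_p$ is normalized by $\log_p(p)=0$. For each prime $\ell$ we define $\chi_\ell:\QQ_\ell^\times\to\QQ_p$ by
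\[
\chi_p:=\log_p,\qquad\chi_\ell:=-\log_p(\ell)\cdot\ord_\ell\quad(\ell\neq p).
\]
Then $\sum_\ell\chi_\ell$ vanishes on $\QQ^\times$.

For a cubic $E:y^2=x^3+ax+b$ we use the differential $dx/2y$ and the parameter $\tau=-x/y$ at the origin $O$. We write $\Delta$ for the discriminant, $\psi_n$ for the $n$-th division polynomial and $E^{\rm sm}$ for the group of smooth points. If $a$ and $b$ are integral for a given valuation, $E^1$ denotes the kernel of reduction, even if the equation is singular or not minimal.

The functions $\wp,\zeta,\sigma$ are the Weierstrass functions with $g_2=-4a$ and $g_3=-4b$, so that $x=\wp(z)$ and $2y=\partial_z\wp(z)$. We use them both as complex functions and as elements of $\QQ[a,b]((z))$.

\section{The Bockstein regulator and Bernardi's height}

In this section $E$ is an elliptic curve $y^2=x^3+ax+b$ with $a,b\in\ZZ$.

\subsection{Review of local heights}\label{sec local}

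\subsubsection{}
Let $\nu_\ell:E(\QQ_\ell)\setminus\{O\}\to\QQ$ be the N\'eron function for $\ord_\ell$ of \cite[Ch.~VI]{SilAT}, minus $\ord_\ell(\Delta)/12$. A change of Weierstrass equation over $\QQ_\ell$ alters it by an integer. By \cite[Th.~VI.4.1]{SilAT} one has
\begin{equation}\label{nonsing}
\nu_\ell(R)=\tfrac12\max\{-\ord_\ell x(R),0\}
\end{equation}
whenever $R$ reduces to a smooth point, whether or not the equation is minimal. In particular $\nu_\ell=\ord_\ell\circ\,\tau$ on $E^1(\QQ_\ell)$. For arbitrary $R$ the two sides of (\ref{nonsing}) differ by at most $\ord_\ell(\Delta)$, by an estimate of Tate \cite[Th.~4.1]{SilDiff}.

For $\ell\neq p$ we set $\lambda_\ell:=-\log_p(\ell)\cdot\nu_\ell$.

\subsubsection{}
The expansions of $x$ and $dx/2y$ in $\tau$ have coefficients in $\ZZ[a,b]$. Integrating once or twice shows that the coefficient of $\tau^m$ in each of the series $z$, $\zeta(z)$ and $\log(\sigma(z)/\tau)$ lies in $\mathrm{lcm}(1,\dots,m)^{-2}\,\ZZ[a,b]$. These series therefore converge for $0<|\tau|_p<1$ and $|a|_p,|b|_p\leq1$.

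Following Bernardi \cite{Bernardi}, for $O\neq R\in E^1(\QQ_p)$ we set
\[
\lambda_p(R):=\log_p\tau(R)+\log(\sigma/\tau)(R).
\]
This function extends to $E(\QQ_p)\setminus\{O\}$ by means of (\ref{mult}) below and continuity. The same definition applies if $a,b\in\ZZ_p$.

\subsubsection{}
For every $\ell$, including $\ell=p$, the function $\lambda_\ell$ is even and continuous. Whenever all of the points involved are non-zero, it satisfies
\begin{align}
\lambda_\ell(R+Q)+\lambda_\ell(R-Q)&=2\lambda_\ell(R)+2\lambda_\ell(Q)+\chi_\ell(x(R)-x(Q)),\label{par}\\
\lambda_\ell(nR)&=n^2\lambda_\ell(R)+\chi_\ell(\psi_n(R)).\label{mult}
\end{align}
The same identities hold for $\nu_\ell$, with $\ord_\ell$ in place of $\chi_\ell$.

It follows that $h:=\sum_\ell\lambda_\ell$, with $h(O):=0$, is a quadratic form on $E(\QQ)$. Bernardi's pairing is
\[
\langle P,Q\rangle:=h(P+Q)-h(P)-h(Q).
\]
It does not depend on the choice of $a$ and $b$.

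\subsection{A comparison result}

\begin{proposition}\label{prop compare}
Suppose that $P_1,\dots,P_r$ is a basis of $\QQ\otimes E(\QQ)$, with $r>0$, and that $\sha(E/\QQ)[p^\infty]$ is finite. Then $\RB=0$ if and only if $P_1,\dots,P_r$ are degenerate at $p$.
\end{proposition}

We include a proof because we need the statement for additive reduction. It follows the usual description of $p$-adic heights by extensions (compare \cite{Nek1}).

For a divisor $\mathfrak a=\sum n_j(Q_j)$ supported on $E(\QQ_\ell)$, set $\lambda_{\ell,\mathfrak a}(R):=\sum n_j\lambda_\ell(R-Q_j)$.

\begin{lemma}\label{lem principal}
If $\mathfrak a=\dv(f)$ with $f\in\QQ_\ell(E)^\times$, then $\lambda_{\ell,\mathfrak a}-\chi_\ell\circ f$ is constant outside the support of $\mathfrak a$.
\end{lemma}

\begin{proof}
By continuity we may ignore finitely many points. For the divisor $[Q_0,Q]:=(Q_0+Q)+(Q_0-Q)-2(Q_0)$ the claim follows from (\ref{par}). The general case follows from the identity
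\[
[Q+Q',Q-Q']-[Q,Q]-[Q',Q']=2\bigl((Q)+(Q')-(Q+Q')-(O)\bigr),
\]
since the divisors in parentheses on the right generate the principal divisors supported on $E(\QQ_\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop compare}]
Set $V:=\QQ_p\otimes T_p(E)$, and let $\Sigma$ be a finite set of primes containing $p$ and the primes of bad reduction. The group $H^0(\QQ_p,V)$ vanishes, and so do all of the groups $H^i(\QQ_\ell,V)$ for $\ell\neq p$. In particular we are free to enlarge $\Sigma$.

Our hypotheses give $H^1(\ZZ_\Sigma,V)=\QQ_p\otimes E(\QQ)$ (see \cite[\S2.2]{BKS}). We write $H^i_c$ for cohomology with compact support at the primes in $\Sigma$. By global duality, $H^2(\ZZ_\Sigma,V)$ is dual to
\[
H^1_c(\ZZ_\Sigma,V)=\ker(\log_E)\subset\QQ_p\otimes E(\QQ),
\]
which has dimension $r-1$.

Let $\chi\in H^1(\ZZ_\Sigma,\QQ_p)$ be the logarithm of the cyclotomic character. Up to a common sign, its local components are the $\chi_\ell$. Up to a non-zero scalar, the Bockstein map of \cite[\S2.3, \S4.3]{BKS} is
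\[
\beta:H^1(\ZZ_\Sigma,V)\to H^2(\ZZ_\Sigma,V),\qquad\beta(P)=P\cup\chi.
\]
By its definition \cite[Def.~4.11]{BKS}, $\RB$ is a non-zero multiple of the vector of signed maximal minors of $\beta$. Hence $\RB=0$ if and only if $\beta$ is not surjective. This happens if and only if some non-zero $v\in\ker(\log_E)$ satisfies $v\cup P_j\cup\chi=0$ for every $j$. It is thus enough to prove that
\begin{equation}\label{triple}
v\cup P\cup\chi=\pm\langle v,P\rangle\quad\text{in }H^3_c(\ZZ_\Sigma,\QQ_p(1))=\QQ_p
\end{equation}
for $v=\sum v_iP_i$ in $\ker(\log_E)$ and $O\neq P\in E(\QQ)$.

Let $J$ be the generalized Jacobian of $E$ with modulus $(P)+(O)$. Its rational Tate module is an extension
\[
0\to\QQ_p(1)\to V_J\to V\to0
\]
whose class is, up to sign, the Kummer class of $P$. So $v\cup P$ is, up to sign, the image $\delta(v)\in H^2_c(\ZZ_\Sigma,\QQ_p(1))$ of $v$ under the connecting homomorphism.

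The group $J(\QQ_\ell)$ consists of pairs $(c,\mathfrak a)$ modulo the pairs $(f(O)/f(P),\dv f)$. Here $c\in\QQ_\ell^\times$, and $\mathfrak a$ and $\dv f$ are divisors of degree zero supported on $E(\QQ_\ell)\setminus\{O,P\}$. By Lemma \ref{lem principal}, the formula
\[
s_\ell(c,\mathfrak a):=\chi_\ell(c)+\lambda_{\ell,\mathfrak a}(P)-\lambda_{\ell,\mathfrak a}(O)
\]
defines a continuous homomorphism $J(\QQ_\ell)\to\QQ_p$ that extends $\chi_\ell$. It extends to the $p$-adic completion of $J(\QQ_\ell)$.

Choose $R\in E(\QQ)$ such that the divisors $\mathfrak a_i:=(P_i+R)-(R)$ avoid $O$ and $P$. They define lifts of the $P_i$ to $J(\QQ)$, and
\[
\sum_\ell s_\ell(\mathfrak a_i)=h(P-P_i-R)-h(P-R)-h(P_i+R)+h(R)=-\langle P_i,P\rangle.
\]
Enlarge $\Sigma$ so that $J$ and these lifts extend over $\ZZ_\Sigma$, and so that $s_\ell(\mathfrak a_i)=0$ for $\ell\notin\Sigma$. Then $\tilde v:=\sum v_i\mathfrak a_i$ has a Kummer class in $H^1(\ZZ_\Sigma,V_J)$ that lifts $v$.

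For each $\ell$ the element $v$ vanishes in $\QQ_p\otimes\varprojlim_nE(\QQ_\ell)/p^n$. The localization of $\tilde v$ therefore comes from a unique element
\[
y_\ell\in\QQ_p\otimes\varprojlim_n\QQ_\ell^\times/p^n=H^1(\QQ_\ell,\QQ_p(1)),
\]
and $\chi_\ell(y_\ell)=s_\ell(\tilde v)$. By the compatibility of connecting homomorphisms \cite[Lem.~1.2.19]{Nek2}, $\delta(v)$ is, up to sign, the image of $(y_\ell)_{\ell\in\Sigma}$ in $H^2_c(\ZZ_\Sigma,\QQ_p(1))$. Local class field theory now gives
\[
\pm\,\delta(v)\cup\chi=\sum_{\ell\in\Sigma}\chi_\ell(y_\ell)=\sum_{\ell}s_\ell(\tilde v)=-\langle v,P\rangle.
\]
This proves (\ref{triple}).
\end{proof}

\section{Variation of heights in a pencil}\label{sec var}

From now on, $\cE$ and $P_1,\dots,P_r$ are as in Theorem \ref{main}.

\subsection{Models and sections}\label{sec models}

\subsubsection{}
We write the minimal Weierstrass model as
\[
E_u:\ y^2=x^3+a(u)x+b(u),\qquad u=(u_0,u_1),
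\]
where $a,b\in\ZZ[u_0,u_1]$ are forms of degrees $4k$ and $6k$. Since $\cE$ is non-constant, $k\geq1$. When the argument is written as $t$, we mean $u=(t,1)$.

Replacing the $P_i$ by a common multiple changes neither $S$ nor $\cD_p(B)$. We may therefore assume that every element of $M$ meets every fibre in a smooth point.

For $0\neq P\in M$ we write
\[
P=(X_P/Z_P^2,\ Y_P/Z_P^3),
\]
where $X_P,Y_P,Z_P\in\QQ[u_0,u_1]$ are forms and $Z_P$ is prime to $X_P$ and $Y_P$. The geometric height pairing of $P$ with itself is $2(k+\deg Z_P)$, and this pairing is positive definite on $M$ (see \cite[\S8]{Shioda}). We write $G$ for its Gram matrix with respect to the $P_i$.

The analogues of (\ref{nonsing}) and (\ref{mult}) at the places of $\QQ(t)$ show that
\begin{equation}\label{Zn}
Z_{nP}=c_{n,P}\,Z_P^{n^2}\,\psi_n(P)\qquad\text{with }c_{n,P}\in\QQ^\times.
\end{equation}

\subsubsection{}
Let $\cP$ be the set consisting of the points $P_i$ and the points $P_i+P_j$ for $i<j$. We fix an integer $N\geq1$ such that the following hold for all $P\in\cP$ and all primes $\ell\nmid N$:
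\begin{itemize}
\item $X_P$, $Y_P$ and $Z_P$ have $\ell$-integral coefficients;
\item $X_P$ and $Z_P$ have no common zero in $\PP^1(\overline\FF_\ell)$;
\item the reduction of $P$ meets every fibre over $\PP^1(\overline\FF_\ell)$ in a smooth point.
\end{itemize}
Such an integer exists by the Nullstellensatz.

Let $U$ be the set of coprime pairs $u\in\ZZ^2$ for which $\Delta(u)\neq0$ and the specialization map $M\to E_u(\QQ)$ is injective. By Silverman's theorem \cite[Th.~C]{SilSp}, it contains all but finitely many coprime pairs.

\subsubsection{}
Let $\cK_\ell$ be the compact set of primitive vectors in $\ZZ_\ell^2$. We call $u\in\cK_\ell$ \emph{bounded} if every $P_i(u)$ lies in a compact subgroup of $E_u^{\rm sm}(\QQ_\ell)$. This is automatic unless $E^{\rm sm}_u$ is a split torus. Thus every $u\in\cK_\ell$ is bounded if $\ell\notin S$.

If $u$ is bounded, then $nP(u)\in E^1_u(\QQ_\ell)$ for some $n\geq1$ and all $P\in\cP$, because $E^1_u(\QQ_\ell)$ is an open subgroup. Wherever $nP(u)$ lies in $E^1_u$, neither $X_{nP}$ nor $Y_{nP}$ vanishes, and
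\begin{equation}\label{tau}
\tau(nP)=-Z_{nP}\cdot X_{nP}/Y_{nP}.
\end{equation}

\subsection{The primes different from $p$}

For $u\in U$ and $0\neq P\in M$ we set
\[
\varepsilon_{P,\ell}(u):=\nu_\ell(P(u))-\ord_\ell Z_P(u)\in\QQ.
\]
These numbers do not depend on $p$.

\begin{lemma}\label{lem away}
Let $P\in\cP$.
\begin{itemize}
\item[(i)] If $\ell\nmid N$, then $\varepsilon_{P,\ell}=0$.
\item[(ii)] If $\ell\notin S$, then $\varepsilon_{P,\ell}$ takes only finitely many values.
\item[(iii)] If $\ell\in S$, then $\varepsilon_{P,\ell}$ takes $O((B+1)^4)$ values on the set of $u\in U$ with $\ord_\ell(j(E_u))\geq-B$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) follows from (\ref{nonsing}) and the choice of $N$.

Let $u^*\in\cK_\ell$ be bounded. For a suitable $n$, the point $nP(u)$ lies in $E^1_u(\QQ_\ell)$ for all $u$ near $u^*$. For such $u\in U$, the formulas (\ref{mult}), (\ref{Zn}) and (\ref{tau}) give
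\[
n^2\varepsilon_{P,\ell}(u)=\ord_\ell\bigl(c_{n,P}X_{nP}(u)/Y_{nP}(u)\bigr),
\]
and the right hand side is constant near $u^*$. So $\varepsilon_{P,\ell}$ takes finitely many values on any compact set of bounded vectors. This proves (ii).

A vector that is not bounded has a nodal fibre, so $a$ does not vanish there. To prove (iii) we may therefore restrict to a compact open subset of $\cK_\ell$ on which $\ord_\ell a(u)$ is bounded. On this subset $\ord_\ell\Delta(u)\leq B+O(1)$. Also $\min\{\ord_\ell X_P,\,2\ord_\ell Z_P\}$ is bounded on $\cK_\ell$. Tate's estimate thus gives $\varepsilon_{P,\ell}(u)=O(B+1)$.

Let $n$ be the Tamagawa number of $E_u$ at $\ell$, so that $n\leq\max\{4,B\}$. Then $\nu_\ell(nP(u))$ is an integer, and hence $\varepsilon_{P,\ell}(u)\in n^{-2}\ZZ$ by (\ref{mult}). Summing over the possible $n$ gives (iii).
\end{proof}

\subsection{The prime $p$}

We call a disc $D=t_0+p^m\ZZ_p\subset\ZZ_p$ \emph{admissible} if there is an $n\geq1$ such that $nP(t)\in E_t^1(\CC_p)$ for all $P\in\cP$ and all $t\in\CC_p$ with $|t-t_0|_p\leq p^{-m}$. A function on $D$ is \emph{analytic} if it is given by a single power series that converges on this closed disc.

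\begin{lemma}\label{lem discs}
\
\begin{itemize}
\item[(i)] If $(t_0,1)\in\cK_p$ is bounded, then $t_0$ lies in an admissible disc.
\item[(ii)] If $p\nmid N$, then every disc $t_0+p\ZZ_p$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) holds because reducing to $O$ is an open condition on points of $\PP^2(\CC_p)$. In the situation of (ii), the reductions of $E_t$ and of $P(t)$ do not depend on the point $t$ of the disc, and the reduction of $P(t)$ is smooth. So we can take for $n$ the number of smooth $\FF_p$-points of the reduced cubic.
\end{proof}

Note that (ii) includes the discs on which the reduction is bad.

Let $D$ be admissible. Then $\tau(nP(t))$ is analytic on $D$ with supremum norm less than one, and $X_{nP}/Y_{nP}$ has no zero or pole on the closed disc. We may therefore define analytic functions on $D$ by
\begin{align*}
z_i(t)&:=n^{-1}z(nP_i(t)),\\
F_P(t)&:=n^{-2}\Bigl(\log(\sigma/\tau)(nP(t))+\log_p\bigl(c_{n,P}X_{nP}(t)/Y_{nP}(t)\bigr)\Bigr)\qquad(P\in\cP).
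\end{align*}
If $E_t$ is smooth and $nP(t)\neq O$, then (\ref{mult}), (\ref{Zn}) and (\ref{tau}) show that
\[
F_P(t)=\lambda_p(P(t))-\log_pZ_P(t).
\]
We define a symmetric matrix $A=(A_{ij})$ of analytic functions on $D$ by
\begin{equation}\label{def A}
A_{ii}:=2F_{P_i},\qquad A_{ij}:=F_{P_i+P_j}-F_{P_i}-F_{P_j}\quad(i\neq j).
\end{equation}

\begin{proposition}\label{prop formula}
There are constants $C$ and $c$, independent of $p$ and $B$, and a set $\Omega_p(B)$ of at most $C(B+1)^c$ symmetric matrices over $\QQ_p$, with the following property. Suppose that $u\in U$, that $p\nmid u_1$, that $t=u_0/u_1$ lies in an admissible disc, and that $\ord_\ell(j(E_u))\geq-B$ for all $\ell\in S$. Then
\[
\log_{E_u}(P_i(u))=u_1^{-k}z_i(t),\qquad\bigl(\langle P_i(u),P_j(u)\rangle\bigr)_{i,j}=A(t)+W-\log_p(u_1)\cdot G
\]
for some $W\in\Omega_p(B)$.
\end{proposition}

\begin{proof}
Passing from $E_t$ to $E_u$ multiplies $z$, $\tau$ and $\sigma$ by $u_1^{-k}$, and it multiplies $Z_P$ by $u_1^{\deg Z_P}$. This gives the first formula. Since $\sum_\ell\chi_\ell(Z_P(u))=0$, it also gives
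\[
h(P(u))=F_P(t)-(k+\deg Z_P)\log_p(u_1)-\sum_{\ell\neq p}\varepsilon_{P,\ell}(u)\log_p(\ell)
\]
for $P\in\cP$. The second formula follows by polarization, with $W$ determined by the numbers $\varepsilon_{P,\ell}(u)$. Lemma \ref{lem away} bounds the number of possibilities for $W$.
\end{proof}

\section{Differential equations and algebraic independence}

In this section we show that the functions $z_i$ and $A_{ij}$ satisfy differential equations that depend on neither $p$ nor $D$, and that they satisfy no algebraic relation. A prime denotes $d/dt$.

\subsection{The differential system}\label{sec system}

Set $D_0:=4a\partial_a+6b\partial_b$ and $D_2:=12b\partial_a-\frac83a^2\partial_b$. The classical equations of Weierstrass \cite{Wei} for $\sigma$ are $D_0\sigma=z\,\partial_z\sigma-\sigma$ and $D_2\sigma=\partial_z^2\sigma-\frac a3z^2\sigma$. Dividing by $\sigma$ and differentiating twice in $z$, we obtain
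\begin{align*}
D_0\log\sigma&=z\zeta-1,&D_2\log\sigma&=\zeta^2-x-\tfrac a3z^2,\\
D_0\zeta&=\zeta-zx,&D_2\zeta&=-2\zeta x-2y-\tfrac{2a}3z,\\
D_0\wp&=2x+2zy,&D_2\wp&=4\zeta y+4x^2+\tfrac{8a}3.
\end{align*}
Since $\Delta\neq0$, there are unique $e_0,e_2\in\QQ(t)$ with $a'\partial_a+b'\partial_b=e_0D_0+e_2D_2$.

Let $P=(x,y)$ be a non-zero element of $M$, and let $z(t)$ be a local branch of its complex elliptic logarithm. The chain rule, applied in turn to $\wp$, $\zeta$ and $\log\sigma$ at $z(t)$, gives
\begin{equation}\label{single}
\begin{aligned}
z'&=-e_0z-2e_2\zeta+f_P,\\
\zeta'&=e_0\zeta-\tfrac{2a}3e_2z+g_P,\\
(\log\sigma)'&=-e_2\zeta^2-\tfrac a3e_2z^2+f_P\zeta-e_0-e_2x.
\end{aligned}
\end{equation}
Here $f_P$ and $g_P$ are the elements of $\QQ(t)$ given by
\[
f_P:=\frac{x'-2e_0x-e_2(4x^2+8a/3)}{2y},\qquad g_P:=-2e_2y-xf_P.
\]

Choose logarithms $z_i$ of the $P_i$, and set $\zeta_i:=\zeta(z_i)$, $f_i:=f_{P_i}$ and $g_i:=g_{P_i}$. For $P_i+P_j$ we use the logarithm $z_i+z_j$. The addition formula says that $\zeta(z_i+z_j)=\zeta_i+\zeta_j+\rho$ with $\rho\in\QQ(t)$. The first equation of (\ref{single}) then gives $f_{P_i+P_j}=f_i+f_j+2e_2\rho$.

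Define $A_{ij}$ by (\ref{def A}), now with $F_P:=\log\sigma-\log Z_P$. Substituting in (\ref{single}), we find $q_{ij}\in\QQ(t)$ such that
\begin{equation}\label{system}
\begin{aligned}
z_i'&=-e_0z_i-2e_2\zeta_i+f_i,\\
\zeta_i'&=e_0\zeta_i-\tfrac{2a}3e_2z_i+g_i,\\
A_{ij}'&=-2e_2\zeta_i\zeta_j-\tfrac{2a}3e_2z_iz_j+f_i\zeta_j+f_j\zeta_i+q_{ij}.
\end{aligned}
\end{equation}
We regard (\ref{system}) as a system in unknowns $z_i$, $\zeta_i$ and $A_{ij}=A_{ji}$. We call the complex solution just constructed the \emph{geometric solution}.

\subsection{Algebraic independence}

Let $\omega_1,\omega_2$ be a local basis of the period lattice $\Lambda$, and let $\eta_1,\eta_2$ be the corresponding quasi-periods. Comparing two branches of $z_i$ shows that the pairs $(\omega_m,\eta_m)$ satisfy the first two equations of (\ref{system}) with $f_i$ and $g_i$ omitted. By Legendre's relation, $\omega_1\eta_2-\omega_2\eta_1$ is a non-zero constant. Hence
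\[
K_0:=\CC(t,\omega_1,\omega_2,\eta_1,\eta_2)
\]
is the Picard--Vessiot field of this homogeneous system.

\begin{theorem}\label{thm indep}
For every local holomorphic solution of (\ref{system}), the functions $z_i$, $\zeta_i$ and $A_{ij}$ $(i\leq j)$ are algebraically independent over $K_0$.
\end{theorem}

We use Ostrowski's theorem (see \cite{Kolchin}) in the following form. Let $K\supset\CC$ be a differential field of germs of meromorphic functions. If finitely many germs with derivatives in $K$ are algebraically dependent over $K$, then a non-trivial $\CC$-linear combination of them lies in $K$.

\subsubsection{The functions $z_i$ and $\zeta_i$}
Set $w_{im}:=z_i\eta_m-\zeta_i\omega_m$ for $m=1,2$. Then
\begin{equation}\label{w}
w_{im}'=f_i\eta_m-g_i\omega_m\in K_0.
\end{equation}
It is enough to show that the $w_{im}$ are algebraically independent over $K_0$. Changing the solution changes them by constants, so we may assume that it is the geometric one. By Ostrowski's theorem we must show that the space
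\[
\mathcal C:=\Bigl\{(c_{im})\in\CC^r\otimes\CC^2:\ \sum c_{im}w_{im}\in K_0\Bigr\}
\]
is zero. Suppose that it is not.

Assume first that $j(\cE)$ is not constant. The monodromy group of $\Lambda$ then has finite index in $\mathrm{SL}_2(\ZZ)$, so the differential Galois group of $K_0/\CC(t)$ is $\mathrm{SL}_2(\CC)$. By (\ref{w}), $\mathcal C$ consists of the vectors for which $\sum c_{im}(f_i\eta_m-g_i\omega_m)$ has a primitive in $K_0$. It is therefore stable under $\mathrm{SL}_2(\CC)$, and so contains $c\otimes\CC^2$ for some non-zero $c\in\CC^r$.

It follows that the pair $\sum c_i(z_i,\zeta_i)$ has entries in $K_0$. Its conjugates differ from it by solutions of the homogeneous system. Since representations of $\mathrm{SL}_2(\CC)$ are semisimple, it becomes invariant after we add such a solution, and in particular it becomes invariant under monodromy.

Let $\pi$ be the fundamental group of the complement in $\CC$ of the finitely many singularities. The monodromy of a logarithm of $P\in M$ defines a class $[P]\in H^1(\pi,\Lambda)$ that is additive in $P$. We have just shown that $\sum c_i[P_i]$ vanishes in $H^1(\pi,\CC\otimes\Lambda)=\CC\otimes H^1(\pi,\Lambda)$. Hence $[P]=0$ for some non-zero $P\in M$. This point has a single-valued logarithm, so it is divisible in $\cE(\CC(t))$ by every integer. This is impossible, since $\cE(\CC(t))$ is finitely generated.

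Assume next that $j(\cE)$ is constant. Then $K_0$ is algebraic over $\CC(t)$. Choose a finite cover $Y\to\PP^1$ whose function field contains $K_0$ and over which $\cE$ becomes a constant curve $E_*$. The points $P_i$ define a morphism $Y\to E_*^r$.

Up to a non-zero factor, the periods of the $w_{im}$ along a loop in $Y$ are the coordinates of the image of that loop in $H_1(E_*^r,\ZZ)$. Since $\mathcal C\neq0$, the map $H_1(Y,\CC)\to H_1(E_*^r,\CC)$ is not surjective. So the Jacobian of $Y$ does not map onto $E_*^r$, and $\sum\varphi_iP_i$ is constant on $Y$ for some $\varphi_i\in\End(E_*)$ that are not all zero.

The $\varphi_i$ commute with the automorphisms of $E_*$, so they are endomorphisms of $\cE$ over $\CC(t)$. The point $\sum\varphi_iP_i$ of $\cE(\CC(t))$ has height zero, and so it is torsion because $\cE$ is non-constant. We may thus assume that $\sum\varphi_iP_i=0$. Complex conjugation fixes the $P_i$, so $\sum\overline\varphi_iP_i=0$ as well. Hence
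\[
\sum_i(\varphi\varphi_i+\overline{\varphi\varphi_i})P_i=0\qquad\text{for every }\varphi\in\End(E_*).
\]
The coefficients here are integers, so they vanish. Taking $\varphi=\overline\varphi_i$ shows that every $\varphi_i$ is zero, which is a contradiction.

\subsubsection{The functions $A_{ij}$}
We return to an arbitrary solution. Let $K_1$ be the field generated over $K_0$ by the $z_i$ and $\zeta_i$, and set $H_{ij}:=2A_{ij}-z_i\zeta_j-z_j\zeta_i$. From (\ref{system}) we obtain
\[
H_{ij}'=f_i\zeta_j+f_j\zeta_i-g_iz_j-g_jz_i+2q_{ij}\in K_1.
\]
If the theorem were false, Ostrowski's theorem would give a non-zero symmetric complex matrix $(c_{ij})$ with $H:=\sum_{i,j}c_{ij}H_{ij}\in K_1$.

By the first step there are commuting $K_0$-linear derivations
\[
\delta_{jm}:=\omega_m\,\partial/\partial z_j+\eta_m\,\partial/\partial\zeta_j
\]
of $K_1$. They commute with $d/dt$, because $(\omega_m,\eta_m)$ solves the homogeneous system. Therefore
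\[
(\delta_{jm}H)'=2\sum_ic_{ij}(f_i\eta_m-g_i\omega_m).
\]
By (\ref{w}), this means that $\delta_{jm}H-2\sum_ic_{ij}w_{im}$ is constant. Applying a second derivation, we find
\[
\delta_{i1}\delta_{j2}H=2c_{ij}(\omega_1\eta_2-\omega_2\eta_1),\qquad
\delta_{j2}\delta_{i1}H=-2c_{ij}(\omega_1\eta_2-\omega_2\eta_1).
\]
The left hand sides are equal, so $c_{ij}=0$ for all $i$ and $j$. This contradiction completes the proof of Theorem \ref{thm indep}.

\subsection{The $p$-adic solutions}

\begin{proposition}\label{prop padic}
Let $D$ be an admissible disc, with the functions $z_i$ and $A$ of \S\ref{sec var}, and let $W$ be any symmetric matrix over $\QQ_p$.
\begin{itemize}
\item[(i)] There are meromorphic functions $\zeta_i$ on $D$ such that $(z_i,\zeta_i,A_{ij}+W_{ij})$ is a solution of (\ref{system}).
\item[(ii)] The functions $z_i$ and $A_{ij}+W_{ij}$ $(i\leq j)$ are algebraically independent over $\QQ$.
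\end{itemize}
\end{proposition}

\begin{proof}
Let $n$ be as in the definition of an admissible disc. The calculation of \S\ref{sec system} uses only identities between Weierstrass functions that hold as formal series in $\tau$. It is therefore valid $p$-adically for sections that lie in the kernel of reduction. So the functions $nz_i$, $\zeta(nP_i(t))$ and $n^2A_{ij}$ on $D$ solve the analogue of (\ref{system}) for the sections $nP_i$.

Over $\CC$ one has $\sigma(nz)=\sigma(z)^{n^2}\psi_n$ up to sign. Hence $\zeta(nz_i)=n\zeta_i+\rho_i$ with $\rho_i\in\QQ(t)$. Together with (\ref{Zn}), this shows that the substitution
\[
(z_i,\zeta_i,A_{ij})\mapsto(nz_i,\ n\zeta_i+\rho_i,\ n^2A_{ij})
\]
sends the geometric solution for the $P_i$ to a solution for the $nP_i$.

Pulling back the system for the $nP_i$ by this substitution gives a second system, which also expresses the derivatives as polynomials over $\QQ(t)$ in the $z_i$ and $\zeta_i$. The geometric solution satisfies both it and (\ref{system}). By Theorem \ref{thm indep} the two systems coincide. This proves (i), with $\zeta_i:=(\zeta(nP_i(t))-\rho_i)/n$, since adding a constant matrix to $A$ preserves (\ref{system}).

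To prove (ii), choose a rational point $t_1\in D$ with $\Delta(t_1)\neq0$ at which neither the $\zeta_i$ nor the coefficients of (\ref{system}) have a pole. The Taylor coefficients of our solution at $t_1$ lie in the field generated over $\QQ$ by its finitely many initial values. An embedding of this field into $\CC$ turns it into a formal complex solution at a non-singular point. This solution converges, so Theorem \ref{thm indep} applies to it.
\end{proof}

\section{The proofs of the main results}

\subsection{Elimination of the denominator}

For a row vector $\mathbf z=(z_1,\dots,z_r)$ and a symmetric matrix $A$, let $\Phi(\mathbf z,A)$ be the determinant of the matrix with rows
\[
\mathbf z,\quad\mathbf z\,G^{-1}A,\quad\dots,\quad\mathbf z\,(G^{-1}A)^{r-1}.
\]
This is a polynomial with rational coefficients in the $z_i$ and $A_{ij}$.

\begin{lemma}\label{lem Phi}
\
\begin{itemize}
\item[(i)] If $\mathbf zv=0$ and $(A-\xi G)v=0$ for some scalar $\xi$ and some column vector $v\neq0$, then $\Phi(\mathbf z,A)=0$.
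\item[(ii)] The polynomial $\Phi$ is not zero.
\item[(iii)] There is a non-zero operator $L\in\ZZ[t][d/dt]$ that annihilates $\Phi(\mathbf z,A)$ for every solution of (\ref{system}), complex or $p$-adic.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) one has $\mathbf z(G^{-1}A)^mv=\xi^m\mathbf zv=0$ for every $m$.

For (ii), a real change of basis reduces us to the case that $G$ is the identity matrix. If $A$ is diagonal with distinct entries and $\mathbf z=(1,\dots,1)$, then $\Phi$ is a non-zero Vandermonde determinant.

For (iii), use (\ref{system}) to extend $d/dt$ to the polynomial ring $\QQ(t)[z_i,\zeta_i,A_{ij}]$. Give $z_i$ and $\zeta_i$ weight one, and give $A_{ij}$ weight two. The derivation does not increase the weighted degree. The derivatives of $\Phi$ therefore span a vector space of finite dimension over $\QQ(t)$, and any linear relation between them provides $L$.
\end{proof}

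\subsection{Counting zeros}

The next result also covers the discs that contain a singularity of the operator.

\begin{lemma}\label{lem zeros}
Let $L$ be a non-zero element of $\ZZ[t][d/dt]$. There are constants $m_0$ and $p_0$ with the following property. If $p\geq p_0$ and $t_0\in\ZZ_p$, then a non-zero analytic solution of $Lf=0$ on $t_0+p\ZZ_p$ has at most $m_0$ zeros there.
\end{lemma}

\begin{proof}
Let $d$ be the order of $L$ and let $c(t)$ be its leading coefficient. If $c(t_0)$ is a unit, set $t_1:=t_0$. If not, and if $p$ is large, then Hensel's lemma for the square-free part of $c$ gives a root $t_1\in t_0+p\ZZ_p$ of $c$.

Set $s:=t-t_1$ and $\theta:=s\,d/ds$. For a suitable integer $e$ we can write
\[
s^eL=\sum_{i\geq0}s^iI_i(\theta),\qquad I_i\in\ZZ_p[\theta],\quad I_0\neq0.
\]
In the first case $I_0$ is a unit multiple of $\theta(\theta-1)\cdots(\theta-d+1)$. In the second it is one of finitely many polynomials with algebraic coefficients, up to the choice of an embedding. Taking norms, we find a non-zero $I\in\ZZ[\theta]$, independent of $p$ and $t_0$, that is divisible by $I_0$ in $\ZZ_p[\theta]$ for all large $p$.

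Let $m_0$ be a positive integer larger than every integer root of $I$. We claim that, for large $p$,
\begin{equation}\label{val}
\sum_{m_0<i\leq m}\ord_pI(i)\leq\frac{m-m_0}2\qquad\text{for all }m>m_0.
\end{equation}
Fix $\gamma>0$ with $\gamma\deg I<1$. If $m\leq p^\gamma$, then $0<|I(i)|<p$ throughout the range, so the sum is zero. In general, each irreducible factor of $I$ has only simple roots modulo $p$. It is thus divisible by $p^\mu$ at $O(m/p^\mu+1)$ integers of the range, and at none unless $\mu=O(1+\log m/\log p)$. The sum is therefore $O(m/p+1+\log m/\log p)$. This implies (\ref{val}) for $m>p^\gamma$ and large $p$.

Now write $f=\sum f_ms^m$. The equation $Lf=0$ says that
\[
I_0(m)f_m=-\sum_{i\geq1}I_i(m-i)f_{m-i}.
\]
So $f_0,\dots,f_{m_0}$ are not all zero, and we may assume that the least of their valuations is zero. By (\ref{val}), for $m>m_0$ we have
\[
\ord_p(p^mf_m)\geq m-\frac{m-m_0}2>m_0\geq\min_{i\leq m_0}\ord_p(p^if_i).
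\]
Strassmann's theorem now gives the result.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

The finitely many rational numbers that do not come from $U$ do not depend on $p$ or $B$, so we may ignore them. Write $t=u_0/u_1$ with $u\in U$. One of $u_0$ and $u_1$ is prime to $p$, and our set-up is symmetric in the two variables. It is therefore enough to count those $t\in\cD_p(B)$ with $p\nmid u_1$.

Suppose that such a $t$ lies in an admissible disc $D$. By Proposition \ref{prop formula}, there are $W\in\Omega_p(B)$ and $v\neq0$ with
\[
\mathbf z(t)\,v=0,\qquad\bigl(A(t)+W-\log_p(u_1)\,G\bigr)v=0.
\]
Lemma \ref{lem Phi}(i) then shows that $t$ is a zero of the analytic function
\[
\Phi_W:=\Phi(\mathbf z,A+W)
\]
on $D$. This function no longer involves $u_1$. By Lemma \ref{lem Phi}(ii) and Proposition \ref{prop padic}(ii), it is not identically zero. It thus has only finitely many zeros in $D$.

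\subsubsection{Proof of claim (i)}
Every point $t_0$ in the closure of $\cD_p(B)\cap\ZZ_p$ gives a bounded vector $(t_0,1)$. This is clear if $p\notin S$. If $p\in S$, it holds because $j$ is $p$-adically bounded on $\cD_p(B)$, whereas a vector that is not bounded lies over a pole of $j$. By Lemma \ref{lem discs}(i) and compactness, finitely many admissible discs cover the closure. Since $\Omega_p(B)$ is finite, claim (i) follows.

\subsubsection{Proof of claim (ii)}
Let $L$ be as in Lemma \ref{lem Phi}(iii), and let $m_0$ and $p_0$ be as in Lemma \ref{lem zeros}.

Suppose first that $p\geq p_0$ and $p\nmid N$. The $p$ residue discs in $\ZZ_p$ are admissible by Lemma \ref{lem discs}(ii). On each of them $L\Phi_W=0$ by Proposition \ref{prop padic}(i). So the number of $t$ under consideration is at most
\[
p\cdot m_0\cdot\#\Omega_p(B),
\]
which is a bound of the required form.

Now let $p$ be one of the finitely many remaining primes outside $S$. Then $\ZZ_p$ is covered by finitely many admissible discs. On each disc, the functions $\Phi_W$ for all symmetric $W$ lie in a single finite-dimensional $\QQ_p$-vector space of analytic functions. The bound in Strassmann's theorem is locally constant on the unit sphere of this space, and this sphere is compact. So the number of zeros of $\Phi_W$ is bounded independently of $W$, and the required estimate holds after enlarging $C$.

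This completes the proof of Theorem \ref{main}.

\subsection{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor twist}]
It suffices to show that $S$ is empty. In case (a) there are no multiplicative fibres.

In case (b) the two sections are independent by \cite{BM}. The fibre at infinity is additive, and the multiplicative fibres lie over the roots of $27t^2=4$. These roots lie in neither $\QQ_2$ nor $\QQ_3$. The $x$-coordinate of the node is $\pm1/\sqrt3$, which is congruent to neither $0$ nor $-1$ at any prime $\ell>3$. So on these fibres both sections reduce to smooth points, and hence correspond to units in $\GG_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor count}]
If $t$ has height at most $X$, then $j(E_t)$ has height at most $X^{O(1)}$. We may therefore take $B=O(\log X)$ in Theorem \ref{main}(ii), and this gives (i). Claim (ii) follows by summing over $p\leq X^\delta$.
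\end{proof}

\begin{proof}[Proof of Corollary \ref{cor iw}]
The points $P_i(t)$ are not degenerate at $p$, so they are linearly independent. Since the Selmer corank is $r$, the rank of $E(\QQ)$ is $r$ and $\sha(E/\QQ)[p^\infty]$ is finite. Thus \cite[Hyp.~2.2]{BKS} holds, and (i) follows from Proposition \ref{prop compare}.

In the situation of (ii), the roots $\alpha$ and $\overline\alpha$ are conjugate over $\QQ_p$, and so are the two pairings $\langle-,-\rangle_\alpha$ and $\langle-,-\rangle_{\overline\alpha}$. They come from distinct splittings of the Hodge filtration. Their difference is therefore a non-zero multiple of $\log_E\otimes\log_E$ (see \cite{Kobayashi} or \cite{AKS}).

Suppose that one of them, and hence both, is degenerate. By \cite[Th.~5.6]{BKS}, the value of either pairing at $(P,\RB)$ is $\log_E(P)$ times its regulator. So $\RB$ lies in the kernel of both pairings. Taking the difference gives $\log_E(\RB)=0$. On $\ker(\log_E)$ both pairings are induced by $\beta$, by \cite[Lem.~5.8]{BKS}. Hence $\RB$ is a non-zero element of $\ker(\log_E)$ that annihilates the image of $\beta$. But $\beta$ is surjective by (i), so this is a contradiction.

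Under the Main Conjecture, $\kappa_\infty$ is a non-zero multiple of $\RB$ by \cite[Th.~7.3]{BKS}. At a prime of good reduction, the $r$-th derivative of the $p$-adic $L$-function is a non-zero multiple of the $p$-adic regulator by \cite[Cor.~7.4]{BKS}. So (iii) follows from (i) and (ii). Finally, (iv) is \cite[Th.~7.6]{BKS}, whose remaining hypothesis is (i).
\end{proof}

\end{document}
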